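# Vortex crystallization and the sharp critical degree for Ginzburg–Landau minimizers in an annulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the Ginzburg–Landau energy in an annulus with data $e^{id\theta}$ on the outer circle and $|u|=1$ on the inner circle. For all $d\le\varepsilon^{-1/250}$ we determine the minimal energy up to a positive power of $\varepsilon$. Every minimizer is either exactly radial or has simple zeros that asymptotically form one regular polygon, even when their number diverges. The critical degree is located up to $O(|\ln\varepsilon|^{-2})$.

## 1. Introduction

Let $A=\{e^{-L}<|x|<1\}\subset\mathbb C$ and let $d\ge1$ be an integer. We study minimizers of
$$E_\varepsilon(u)=\int_A\frac12|\nabla u|^2+\frac{(1-|u|^2)^2}{4\varepsilon^2}$$
among $u\in H^1(A;\mathbb C)$ with $u=e^{id\theta}$ on $|x|=1$ and $|u|=1$ on $|x|=e^{-L}$. For general radii $R_1<R_2$, take $L=\ln(R_2/R_1)$ and replace $\varepsilon$ by $\varepsilon/R_2$.

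### Previous results

The best results I know for this problem are those of Aftalion and Rodiac [AR]. Put $\alpha_c=1/(2L)$ and suppose $d/|\ln\varepsilon|\to\alpha$.

- If $\alpha\le\alpha_c$, then $\min E_\varepsilon=(\pi L\alpha^2+o(1))|\ln\varepsilon|^2$. Below the threshold, $ue^{-id\theta}\to1$ uniformly away from the inner circle.
- If $\alpha>\alpha_c$, then $\min E_\varepsilon=\pi(\alpha-\frac1{4L}+o(1))|\ln\varepsilon|^2$. The vorticity divided by $|\ln\varepsilon|$ converges weakly to a uniform measure on the outer circle.

They also prove weak concentration on the outer circle for $|\ln\varepsilon|\ll d\ll\varepsilon^{\delta-1}$. They leave open whether the subcritical minimizer is unique and radial (remark at the end of their Section 5), and whether a giant vortex survives when $d\gg|\ln\varepsilon|$.

Sandier and Soret [SSo] proved boundary concentration for minimizers of the renormalized energy of [BBH] as the degree diverges. Han and Majumdar [HM] recently showed, by determinant inequalities, that regular polygons minimize the renormalized energy of the *disc* with data $e^{id\theta}$. Both results concern the problem obtained after letting $\varepsilon\to0$ at fixed degree. Quantitative expansions for many vortices, assumed to be well separated, are due to Jerrard and Spirn [JS].

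### New results

Let $\pi\gamma$ be the core constant of [BBH], defined in (15) below. Put $\lambda=2d-1$ and
$$b_\ell(\tau)=4\sum_{k\ge1}\frac{\cosh^2k\tau}{k(e^{2k\ell}+1)},\qquad P_N(\tau)=\frac{\lambda\tau}N-\ln(2\sinh\tau)-b_{NL}(\tau)\quad(0<\tau<NL).$$
Let $s_N$ be the smallest critical point of $P_N$, and define
$$\mathcal E_0=\pi Ld^2,\qquad \mathcal E_N=\pi L(d-N)^2+\pi N\Big(\ln\frac1{\varepsilon N}+\gamma+P_N(s_N)\Big).$$
For a large integer $K=K(L)$ and $1\le N\le d-K$, we show in Section 2.1 that $s_N$ exists and that, uniformly in $N$,
$$s_N=\frac{1+O(d^{-2})}2\ln\frac{\lambda+N}{\lambda-N},\tag{1}$$
$$\begin{aligned}\frac{\mathcal E_N}\pi={}&L(d-N)^2+N\Big(\ln\frac1{2\varepsilon N^2}+\gamma-b_{NL}(0)\Big)\\&+\frac{\lambda+N}2\ln(\lambda+N)-\frac{\lambda-N}2\ln(\lambda-N)+O(d^{-2}).\end{aligned}\tag{2}$$
Let $\mathcal E_*$ be the minimum of $\mathcal E_N$ over $N=0$ and $1\le N\le d-K$. Fix a nonnegative radial function $\eta$ minimizing $E_\varepsilon(\eta e^{id\theta})$ subject to $\eta=1$ on $\partial A$.

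**Theorem 1.** For every $L>0$ there are $K,C,\varepsilon_0>0$ with the following property. Let $\varepsilon<\varepsilon_0$, let $1\le d\le M:=\varepsilon^{-1/250}$, and let $u$ be a minimizer.

(a) $|E_\varepsilon(u)-\mathcal E_*|\le CM^{-4}$.

(b) The number $N$ of zeros of $u$ is $0$ or at most $d-K$, and $\mathcal E_N\le\mathcal E_*+CM^{-4}$. Every zero is nondegenerate and has degree $+1$. The degree of $u$ around the hole is $d-N$.

(c) If $N\ge1$, the zeros can be labelled so that, for some $\theta_0$,
$$\big|x_j-e^{-s_N/N}e^{i(\theta_0+2\pi j/N)}\big|\le CM^{-2},\qquad j=1,\dots,N.$$

(d) If $N=0$, then $u=\eta e^{id\theta}$.

The error in (c) is negligible compared with the spacing of the zeros and with their distance to the outer circle, which is of order $1/d$.

**Corollary 2.** Let $d_c$ be the larger root of
$$2L(d_c-\tfrac12)-\ln(d_c-\tfrac12)=|\ln\varepsilon|+1+\gamma-b_L(0),$$
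so that
$$d_c=\frac{|\ln\varepsilon|+\ln|\ln\varepsilon|+1+\gamma+L-\ln(2L)-b_L(0)}{2L}+o(1).$$
Under the assumptions of Theorem 1, the following hold.

(i) If $d\le d_c-C|\ln\varepsilon|^{-2}$, then $\eta e^{id\theta}$ is the unique minimizer. If $d\ge d_c+C|\ln\varepsilon|^{-2}$, every minimizer has a zero.

(ii) Whenever $N\ge1$, the giant vortex has degree
$$d-N=\frac1{2L}\ln\frac d{\varepsilon N^2}+O(1).$$
If $d\ge d_c+C$, then $N$ takes at most two consecutive values as $u$ ranges over all minimizers.

In particular, if $d/|\ln\varepsilon|\to\alpha>\alpha_c$, then
$$d-N=\frac{|\ln\varepsilon|-\ln|\ln\varepsilon|}{2L}+O(1),\qquad 1-|x_j|\sim\frac{1}{2(\alpha-\alpha_c)|\ln\varepsilon|}\ln\frac{3\alpha-\alpha_c}{\alpha+\alpha_c}.$$

Thus the energy error $o(|\ln\varepsilon|^2)$ of [AR] becomes a power of $\varepsilon$, and every zero is located. The first question left open in [AR] has a positive answer, and so does the second for $d\le\varepsilon^{-1/250}$. The exponent $1/250$ is not optimized.

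### Method

Section 2 minimizes the renormalized energy of the annulus exactly. We write the Green function as an integral of heat kernels and apply the one-dimensional auxiliary functions of Cohn and Kumar [CK] in the angular variable only. Heat kernels are used in a related way in [PS]. What remains is a convex problem for the distances to the boundary, and it reduces to an inequality in one variable.

Section 4 passes from $E_\varepsilon$ to the renormalized energy with no assumption on the signs or separation of the vortices. It uses the ball construction [J, S1] and the dual problem on a perforated domain [BBH, Ch. I].

### Notation

We write $x=e^{iz}$ with $z=\theta+it\in\Omega=(\mathbb R/2\pi\mathbb Z)\times(0,L)$. Distances and discs are those of the flat cylinder. The energy becomes
$$E(u)=\int_\Omega\frac12|\nabla u|^2+\frac{e^{-2t}}{4\varepsilon^2}(1-|u|^2)^2,$$
and the outer circle is $\{t=0\}$. Constants $c,C>0$ depend only on $L$. In Section 2 they are independent of $K$, which is fixed there. We assume $KL\ge1$.

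## 2. The renormalized energy

Throughout this section $1\le N\le d-K$. We set $\ell=NL$, $\Lambda=\lambda/N>2$ and $\tau=Nt$.

### 2.1. The Green function and regular polygons

Let $G>0$ solve $-\Delta G(\cdot,z')=2\pi\delta_{z'}$, with a Neumann condition at $t=0$ and a Dirichlet condition at $t=L$. By reflection,
$$G(z,z')=L-\max(t,t')-\sum_{n\in\mathbb Z}(-1)^n\sum_\pm\ln\big|1-e^{i(\theta-\theta')-|t\pm t'+2nL|}\big|.\tag{3}$$
Expanding the logarithms gives
$$S(t):=\lim_{z'\to z}\big(G(z,z')+\ln|z-z'|\big)=L-\ln(2\sinh t)-b_L(t).$$
Define
$$W(z_1,\dots,z_N)=\sum_{i\ne j}G(z_i,z_j)+\sum_j\big(\lambda t_j+S(t_j)\big).$$
By (3) and the identity $\prod_m(1-qe^{2\pi im/N})=1-q^N$, a regular polygon at height $\tau/N$ has $W=N(P_N(\tau)+\ell-\ln N)$. Let $w_N$ be this value at $\tau=s_N$, and let $w_0=0$. Then
$$\mathcal E_N/\pi=Ld^2-2dLN+N(|\ln\varepsilon|+\gamma)+w_N.\tag{4}$$

We now prove (1) and (2). Let $s^0=\operatorname{arcoth}\Lambda\in[1/\Lambda,1.1/\Lambda]$. We have $P_N'=\Lambda-\coth\tau-b_\ell'$, and $0\le b_\ell'(\tau)\le C\tau e^{-\ell}$ for $\tau\le\ell/2$. For $K$ large, $P_N'<0$ on $(0,s^0)$ and
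$$P_N'(\tau)\ge c(\tau-s^0)/(s^0)^2-Cs^0e^{-\ell}\quad\text{on }[s^0,1.05s^0].$$
Hence $s:=s_N$ exists and $0\le s/s^0-1\le CN^2e^{-NL}d^{-2}$. This gives (1) and
$$1/\Lambda\le s\le\min(2/\Lambda,\ 0.6,\ \ell/4).$$
It also gives $NP_N(s)=N\big(\Lambda s^0-\ln(2\sinh s^0)-b_\ell(0)\big)+O(d^{-2})$, which is (2).

Put $\Omega_d=\{0<t\le L-\frac1{2d}\}$. Some such restriction is necessary, since $S(t)\to-\infty$ as $t\to L$.

**Proposition 3.** Let $K$ be large, let $z_1,\dots,z_N\in\Omega_d$ be distinct, and put $X=W(z_1,\dots,z_N)-w_N$.

(i) $X\ge0$.

(ii) If $X\le c$, then after relabelling and a rotation, $|z_j-(2\pi j+is_N)/N|\le C\sqrt X$ for all $j$.

(iii) If $p$ of the points lie within distance $\zeta$ of another point or of $\{t=0\}$, then $X\ge p\big(\ln\frac1{d\zeta}-C\big)$.

The proof occupies the rest of this section.

### 2.2. Splitting a Gaussian

We need the construction of [CK] with an explicit remainder. Let $(\nu_j)_{j\ge1}=4\pi^2(1,1,4,4,9,9,\dots)$ and
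$$k_m(x)=\prod_{j>m}(1-x^2/\nu_j),\qquad \Theta_m(w)=\prod_{j>m}(1+w/\nu_j)^{-1}.$$
Thus $k_0(x)=4\sin^2(x/2)/x^2$.

The function $\Theta_m$ is the Laplace transform of a probability density $\varphi_m$ on $(0,\infty)$, namely that of a sum of independent exponential variables with means $1/\nu_j$, $j>m$. Let $\Phi(a)=\int_0^a\varphi_0$. Since $\varphi_0$ has mean $1/12$, we have $\Phi(a)\ge1-\frac1{12a}$. Set
$$q_a(x)=k_0(x)\int_0^ae^{-(a-b)x^2}\varphi_0(b)\,db,\qquad f_a(x)=e^{-ax^2}-q_a(x).$$
Then
$$q_a(x)\ge\Phi(a)k_0(x)e^{-ax^2}\ge0,\qquad q_a(0)=\Phi(a),\qquad q_a=0\text{ on }2\pi\mathbb Z\setminus\{0\}.\tag{5}$$

**Lemma 4.** For a.e. $a>0$, the Fourier transform $\hat f_a$ is continuous, nonnegative, and zero outside $(-1,1)$.

*Proof.* We have $k_m\Theta_m-k_{m-1}\Theta_{m-1}=(x^2+w)k_m\Theta_{m-1}/\nu_m$. Summing over $m$ gives
$$\frac1{x^2+w}-\frac{k_0(x)\Theta_0(w)}{x^2+w}=\sum_{m\ge1}\frac{k_m(x)\Theta_{m-1}(w)}{\nu_m}.\tag{6}$$
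Integrating by parts twice and using induction on $p$,
$$\prod_{n>p}\Big(1-\frac{x^2}{4\pi^2n^2}\Big)=c_p\int_{-1/2}^{1/2}\cos^{2p}(\pi\xi)\,e^{ix\xi}\,d\xi,\qquad c_p>0.$$
Each $k_m$ is a product of two such functions. It is therefore the Fourier transform of a probability measure on $[-1,1]$, and $|k_m|\le1$.

Inverting the Laplace transform in (6) gives $f_a=\sum_m\nu_m^{-1}\varphi_{m-1}(a)k_m$ for a.e. $a$, with summable nonnegative coefficients. So $\hat f_a$ is a nonnegative measure on $[-1,1]$. It is a continuous function because $f_a=O((1+x^2)^{-1})$. ∎

### 2.3. Splitting the Green function

For an even function $\psi$, write
$$\mathcal I[\psi](\tau,\tau')=\sum_{n\in\mathbb Z}(-1)^n\sum_\pm\psi(\tau\pm\tau'+2n\ell).$$
The kernel $H_a=\mathcal I[e^{-a(\cdot)^2}]$ is $\sqrt{\pi/a}$ times the Neumann–Dirichlet heat kernel of $(0,\ell)$ at time $1/(4a)$. It is both pointwise positive and positive semidefinite.

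With $x=N(\theta-\theta')$, integration of the heat kernel in time gives
$$G(z,z')=\int_0^\infty\sum_{n\in\mathbb Z}e^{-a(x+2\pi Nn)^2}H_a(\tau,\tau')\,\frac{da}{2a}.$$
Replacing the Gaussian by $f_a$ and by $q_a$ defines kernels $F$ and $R$, respectively. Then $G=F+R$ and $R\ge0$.

By Lemma 4 and Poisson summation, $\sum_nf_a(x+2\pi Nn)$ is a trigonometric polynomial in $\theta-\theta'$ of degree less than $N$, with nonnegative coefficients. It is bounded by its value at $0$, which is $O(1/a)$ as $a\to\infty$ and $O(a^{-1/2})$ as $a\to0$. The kernel $H_a$ is bounded as $a\to\infty$ and exponentially small as $a\to0$. Hence $F$ is finite and continuous.

Let $\kappa(\tau,\tau')/N$ be the angular mean of $F$. The preceding facts show that:

- the kernels $\kappa$ and $F-\kappa/N$ are positive semidefinite;
- $\kappa$ equals the sum of $F$ over any $N$ equally spaced angles.

By (5), $R$ vanishes when $\theta-\theta'=2\pi m/N$ with $1\le m<N$. At $\theta=\theta'$ it equals $\mathcal I[r]$, where $r(y)=\int_0^\infty\Phi(a)e^{-ay^2}\frac{da}{2a}$. For $y>0$,
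$$r'(y)=-\frac{\Theta_0(y^2)}y=-\frac y{4\sinh^2(y/2)}.$$
Since $r(\infty)=0$,
$$r(y)=\beta(y)-\ln(1-e^{-|y|}),\qquad\text{where }\beta(y)=\frac{|y|}{e^{|y|}-1}.$$
Summing $F=G-R$ over the angles $2\pi m/N$ and using (3), we obtain
$$\kappa(\tau,\tau')=\ell-\max(\tau,\tau')-\mathcal I[\beta](\tau,\tau').\tag{7}$$
This is smooth, because $\mu(y):=\frac{|y|}2+\beta(y)=\frac y2\coth\frac y2$ is smooth. Letting $z'\to z$ vertically in $G=F+R$ gives
$$V(\tau):=\lambda t+S(t)-F(z,z)=\Lambda\tau+\sum_n(-1)^nr(2\tau+2n\ell)+\text{const}.\tag{8}$$

We can now write
$$W=\sum_{i\ne j}R(z_i,z_j)+\sum_{i,j}\Big(F-\frac\kappa N\Big)(z_i,z_j)+\frac1N\sum_{i,j}\kappa(\tau_i,\tau_j)+\sum_jV(\tau_j).$$
The first two sums are nonnegative and vanish for regular polygons. In particular $V(\tau)+\kappa(\tau,\tau)=P_N(\tau)+\ell-\ln N$. Therefore
$$U(\tau):=V(\tau)+2\kappa(\tau,s)$$
satisfies $U'(s)=P_N'(s)=0$. Testing the positive semidefinite kernel $\kappa$ against $\sum_j\delta_{\tau_j}-N\delta_s$ gives the key inequality
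$$W-w_N\ge\sum_{i\ne j}R(z_i,z_j)+\sum_j\big(U(\tau_j)-U(s)\big).\tag{9}$$

### 2.4. The inequality in one variable

**Lemma 5.** If $K$ is large and $0<\tau\le\ell-\frac N{2d}$, then
$$U(\tau)-U(s)\ge c\min\{1,(\tau/s-1)^2\},\qquad U(\tau)-U(s)\ge\ln(s/\tau)-C.\tag{10}$$

*Proof.* By (7) and (8), $U=U_0+U_1+\text{const}$, where
$$U_0=\Lambda\tau+r(2\tau)-2\mu(\tau-s)-2\mu(\tau+s),$$
$$U_1=\sum_{n\ne0}(-1)^n\big[r(2\tau+2n\ell)-2\beta(\tau-s+2n\ell)-2\beta(\tau+s+2n\ell)\big].$$
The functions $r,\beta$ and their derivatives decay exponentially, and $r(2\ell-2\tau)\le r(N/d)$. Thus
$$|U_1|+|U_1''|\le Ce^{-\ell/2}\ \text{ for }\tau\le\ell/2,\qquad U_1\ge-\ln(d/N)-C\ \text{ throughout}.\tag{11}$$

We claim that
$$U_0''\ge\frac1{20\tau^2}\ \text{ on }(0,1],\qquad U_0'\ge\Lambda-2\ \text{ on }[1,\infty).\tag{12}$$
First,
$$\mu''(2y)=\frac{y\coth y-1}{2\sinh^2y}=\frac{y^2}{\sinh^2y}\sum_{n\ge1}\frac1{y^2+\pi^2n^2}.$$
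So $0<\mu''\le1/6$, and $\mu'$ is concave on $[0,\infty)$. For $\tau\le1$ we have $\tau^2/\sinh^2\tau\ge0.72$, and therefore
$$U_0''\ge\frac{2\tau\coth\tau-1}{\sinh^2\tau}-\frac23\ge\frac{0.72}{\tau^2}-\frac23\ge\frac1{20\tau^2}.$$
For $\tau\ge1>s$, use the concavity of $\mu'$ and $2\sinh\tau\ge e^\tau-1$ to get
$$U_0'\ge\Lambda-\frac{4\tau}{(e^\tau-1)^2}-4\mu'(\tau)=\Lambda-2+\frac{4(\tau-1)}{e^\tau-1}.$$
This proves (12).

On any interval containing $s$ on which $U''\ge1/(40\tau^2)$, the condition $U'(s)=0$ gives
$$U(\tau)-U(s)\ge\tfrac1{40}\big(\tau/s-1-\ln(\tau/s)\big).\tag{13}$$
Choose $N_0=N_0(L)$ large, with $N_0L\ge4$.

*Case $N\ge N_0$.* By (11) and (12), inequality (13) holds on $(0,1]$. Since $s\le0.6$, we get $U(1)-U(s)\ge c_0$ for an absolute constant $c_0>0$. On $[1,\ell/2]$,
$$U\ge U(1)-Ce^{-\ell/2}\ge U(s)+c_0/2.$$
For $\tau\ge\ell/2$, we have $\tau-1\ge\ell/4$ and $d/N\le1+d-N$. Hence
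$$U(\tau)-U(1)\ge\tfrac L4\big(2(d-N)-1\big)-\ln(1+d-N)-C,$$
which is nonnegative when $K$ is large.

*Case $N<N_0$.* Now (13) holds on $(0,\tau_0]$ for some $\tau_0=\tau_0(L)>0$. Since $d>K$ is large, $s\le\tau_0/2$. For $\tau\ge\tau_0$,
$$U(\tau)-U(s)\ge\lambda\tau_0/N_0-2\ln d-C\ge1.$$

This proves the first inequality in (10), and hence the second for $\tau\ge s$. For $\tau\le s$, the second follows from $r(2\tau)=-\ln\tau+O(1)$ and $\Lambda s\le2$. ∎

### 2.5. Proof of Proposition 3

Part (i) follows from (9) and (10).

For (ii), the same inequalities give $|\tau_j/s-1|\le C\sqrt X$. In particular $\tau_j\le\min(1,\ell/2)$. At such heights, $H_a\ge c$ for $1\le a\le2$, uniformly in $\ell\ge L$. This follows from the positivity and continuity of $H_a$ and from its positive limit as $\ell\to\infty$.

If $N\ge2$, order the points cyclically and let $y_j$ be $N$ times the $j$th angular gap. When $y_j\le2\pi$, (5) gives
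$$R(z_j,z_{j+1})\ge c\,k_0(y_j)\ge c(2\pi-y_j)^2.$$
Since $\sum_jy_j=2\pi N$,
$$\sum_j|y_j-2\pi|=2\sum_j(2\pi-y_j)_+\le C\sqrt{NX}.$$
Dividing by $N$ proves (ii).

For (iii), the second inequality in (10) gives $U(\tau)-U(s)\ge\ln\frac1{dt}-C$. By (9), it remains to show that
$$R(z,z')\ge\ln\frac1{d|z-z'|}-C\qquad\text{for }z,z'\in\Omega_d.\tag{14}$$
We may assume $y:=d|z-z'|\le1$. Put $a_0=(d/N)^2\ge1$. The arguments of the terms with $n\neq0$ in $H_a$ have modulus at least $(2|n|-1)N/d$. For $a\ge a_0$ this gives
$$\Phi(a)e^{-ax^2}H_a\ge e^{-ay^2/a_0}-\frac1{12a}-Ce^{-a/a_0}.$$
Integrate over $[a_0,\infty)$ against $da/(2a)$, and use (5) and $k_0(x)\ge1-y^2$. This yields (14). ∎

## 3. The vortex core and the upper bound

Let $E^0_\xi(v;B)=\int_B\frac12|\nabla v|^2+\frac1{4\xi^2}(1-|v|^2)^2$. We use the following classical facts about $-\Delta v=v(1-|v|^2)$ in $\mathbb R^2$.

**(F1)** [HH, BMR] There is a solution $\Psi=f(|z|)z/|z|$ with $f$ increasing from $0$ to $1$ and $f'(0)>0$. It satisfies $1-f(R)=O(R^{-2})$, $f'(R)=O(R^{-3})$ and $\int(1-|\Psi|^2)^2=2\pi$. Consequently there is a constant $\gamma$ such that
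$$E^0_1(\Psi;B_R)=\pi(\ln R+\gamma)+O(R^{-2}).\tag{15}$$

**(F2)** [Sh, Mi, S2] The solutions that minimize energy under compactly supported perturbations are exactly the unimodular constants and $\Psi$, up to translations, constant phases and conjugation.

We write $j(v)=\operatorname{Im}(\bar v\nabla v)$ and $\nabla^\perp=(-\partial_2,\partial_1)$.

**Lemma 6.** Let $v$ be Lipschitz on the closure of $B=B(0,\varrho)$. Assume $|v|\le1$, $|v|=1$ near $\partial B$, and $\deg(v,\partial B)=1$. Put $\omega=\pi^{-1}\det\nabla v$ and $m_k=\int_B(z/\varrho)^k\omega$. Then for every $\xi>0$,
$$\frac1\pi E^0_\xi(v;B)\ge\ln\frac\varrho\xi+\gamma-\sum_{k\ge1}\frac{|m_k|^2}k.$$

*Proof.* Let $\psi=\ln|\cdot|*\omega$ and $j=j(v)$. Since $\operatorname{curl}j=2\pi\omega=\Delta\psi$, we have $j=\nabla^\perp\psi+\nabla\chi$ in $B$ for some $\chi$. Because $|v|\le1$, the map $w=ve^{-i\chi}$ satisfies
$$|\nabla w|^2\le|\nabla v|^2-|j|^2+|\nabla\psi|^2.$$
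Extend $w$ outside $B$ as the unimodular map with current $\nabla^\perp\psi$. Its phase differs from $\arg z+\text{const}$ by a harmonic function vanishing at infinity.

On $B_R\setminus B_{R/2}$ we can therefore interpolate between $w$ and a constant phase times $\Psi(\cdot/\xi)$, at cost $o(1)$ as $R\to\infty$. By (F2) and (15), $E^0_\xi(w;B_R)\ge\pi(\ln(R/\xi)+\gamma)-o(1)$. Also $\frac12\int_{B_R}|\nabla\psi|^2=\pi\ln R-\pi\int\psi\omega+o(1)$. Hence
$$E^0_\xi(v;B)-\frac12\int_B|j|^2\ge\pi\Big(\ln\frac1\xi+\gamma+\int\psi\omega\Big).$$
The Hodge decomposition in $B$ gives $\frac12\int_B|j|^2\ge\pi\iint G_B(z,z')\,\omega(z)\omega(z')$, where
$$G_B(z,z')=-\ln|z-z'|+\ln\varrho+\ln|1-z\bar z'/\varrho^2|$$
is the Dirichlet Green function. Add the two inequalities and expand the last logarithm. ∎

From now on $d\le M=\varepsilon^{-1/250}$, $\varepsilon$ is small, and
$$\zeta=M^{-30},\qquad\rho=M^{-40}.$$
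For $\phi\in H^1(\Omega)$ vanishing at $t=L$, put $\|\phi\|^2=\frac1{2\pi}\int_\Omega|\nabla\phi|^2$, and let $\bar\phi$ be its mean on $\{t=0\}$.

We will use functions
$$h=d(L-t)-\sum_{j=1}^NG\sigma_j,\tag{16}$$
where the $\sigma_j$ are probability measures of finite energy and $G\sigma=\int G(\cdot,z')\,d\sigma(z')$. Green's formula gives
$$\|h\|^2=d\bar h-\sum_j\int h\,d\sigma_j=Ld^2-2dLN+2d\sum_j\int t\,d\sigma_j+\sum_{i,j}\int G\sigma_i\,d\sigma_j.\tag{17}$$

**Lemma 7.** $\min E\le\mathcal E_*+CM^{-4}$.

*Proof.* The map $e^{id\theta}$ has energy $\mathcal E_0$. For $1\le N\le d-K$, let $a_1,\dots,a_N$ be a regular polygon at height $t_*=s_N/N$. Put $h_*=d(L-t)-\sum_jG(\cdot,a_j)$. The periods of $\nabla^\perp h_*$ lie in $2\pi\mathbb Z$, so it is the current of a unimodular map $u_*$ with $u_*=e^{id\theta}$ at $t=0$.

Let $\xi=\varepsilon e^{t_*}$. Put $\chi=f(|z-a_j|/\xi)/f(\rho/\xi)$ in $B(a_j,\rho)$ and $\chi=1$ elsewhere. Define $h$ by (16), with $\sigma_j$ uniform on $\partial B(a_j,\rho)$.

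Outside these discs, $h_*=h$. In the $j$th disc, $h$ is harmonic and $h_*=h+\ln(|z-a_j|/\rho)$. The cross term in $\int\chi^2|\nabla h_*|^2$ vanishes, because $\chi$ is radial there. By (F1),
$$\frac1\pi E(\chi u_*)\le\|h\|^2+N\Big(\ln\frac\rho\varepsilon-t_*+\gamma+C\rho+C\frac{\varepsilon^2|\ln\varepsilon|}{\rho^2}\Big).$$
By (17) and the mean value property, $\|h\|^2=Ld^2-2dLN+w_N+N(t_*-\ln\rho)$. Now apply (4). ∎

## 4. The lower bound

Let $u$ be a minimizer. Then $E(u)\le\pi LM^2$, and $|u|\le1$ by truncation. The map $u$ is smooth for $0\le t<L$.

### Step 1. The modulus

Suppose $|u(z)|\le m<1$, and put $\varrho=\min(\varepsilon,\operatorname{dist}(z,\partial\Omega))$. Interior elliptic estimates give $|\nabla u|\le C/\varrho$ on $B(z,\varrho/2)$. So $|u|\le(1+m)/2$ on $B(z,c_m\varrho)$. It follows that
$$\int_{B(z,2\varrho)\cap\Omega}|\nabla|u||^2+\varepsilon^{-2}(1-|u|^2)^2\ge c_m'>0.\tag{18}$$
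Indeed, if $\varrho=\varepsilon$, use the potential term. Otherwise, integrate along vertical segments from the small disc to $\partial\Omega$, where $|u|=1$. By absolute continuity of the integral, (18) shows that $\{|u|\le m\}$ is compact in $\Omega$.

Let $\delta=M^{-6}$. We have $\int|\nabla u|(1-|u|^2)\le C\varepsilon M^2$. By the coarea formula, there is a regular value $m\in(1-2\delta,1-\delta)$ of $|u|$ such that $Z=\{|u|\le m\}$ has perimeter at most $C\varepsilon M^{14}$.

Put $v=u/\max(|u|,m)$, and extend $v$ by $e^{id\theta}$ to $t<0$. Then $|v|=1$ off $Z$, and
$$E(v)\le m^{-2}E(u)\le E(u)+CM^{-4}.\tag{19}$$
The function $\omega=\pi^{-1}\det\nabla v$ is bounded and supported in $Z$, and $\int|\omega|\le CM^2$.

### Step 2. Vortex discs

We repeatedly merge two intersecting discs into one that contains both, whose radius is the sum of their radii and whose centre lies between their centres.

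In this way we cover $Z$ by the interiors of finitely many disjoint closed discs, with centres in $\overline\Omega$ and total radius at most $C\varepsilon M^{14}$. The *charge* $n_D=\int_D\omega$ of such a disc is an integer, so at most $CM^2$ discs are charged. Add $\varepsilon$ to the radius of each charged disc and merge again.

Now apply the ball growth procedure ([J, S1]; see [SS, Ch. 4]). Dilate all discs by a common factor, merging on contact, until the total radius has been multiplied by $M^{186}$. A unimodular map of degree $n$ on an annulus with ratio of radii $q$ has energy at least $\pi n^2\ln q$.

Call a final disc *active* if it lies in $\{t<L\}$. The construction has the following properties.

- The total radius is at most $CM^{-50}$.
- Every charged disc has radius at least $M^{186}\varepsilon=M^{-64}$.
- Every active disc satisfies
$$\frac1{2\pi}\int_D|\nabla v|^2\ge186\,|n_D|\ln M.\tag{20}$$

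The parts of the discs in $\{t<0\}$ carry total energy at most $CM^{-98}$.

### Step 3. Cores

Consider an active disc of charge $+1$ whose centre $a$ is at distance at least $\zeta$ from $\partial\Omega$ and from the centres of all other charged active discs. We enlarge it as follows.

The radii $\varrho\in[\rho,2\rho]$ for which $\partial B(a,\varrho)$ misses all the discs form a set of measure at least $\rho/2$. For such radii, every other disc inside $B(a,\varrho)$ has charge zero. The moments of Lemma 6, centred at $a$, therefore satisfy
$$|m_k|\le CM^2\min(1,kM^{-10}).$$
By Fubini's theorem, the average of $\int_{B(a,\varrho)}(|z-a|/\varrho)^k|\omega|$ over $\varrho\in[\rho,2\rho]$ is at most $CM^2/k$. So one of these radii, $\rho_a$, satisfies
$$\sum_k\frac{|m_k|^2}k\le CM^4\sum_k\frac{\min(1,kM^{-10})}{k^2}\le CM^{-5}.$$
Replace the discs inside $\overline B(a,\rho_a)$ by this single disc, which we call a *core*. Lemma 6 with $\xi=\varepsilon e^{t_a+2\rho}$ gives
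$$\frac1\pi E(v;B(a,\rho_a))\ge\ln\frac{\rho_a}\varepsilon-t_a+\gamma-CM^{-5}.\tag{21}$$
Doing this for every such $a$ yields a disjoint family $\mathcal D$. Inequality (20) still holds for its active discs.

### Step 4. Discarding charges

Let $\mathcal H$ be the space of $\phi\in H^1(\Omega)$ that vanish at $t=L$ and on the inactive discs, and equal a constant $\phi_D$ on each active disc $D\in\mathcal D$. For an integer vector $p=(p_D)$ indexed by the active discs, set
$$Q(p)=\max_{\phi\in\mathcal H}\Big(2d\bar\phi-2\sum_Dp_D\phi_D-\|\phi\|^2\Big).$$
For $\phi\in\mathcal H$, integration by parts gives $\int_\Omega j(v)\cdot\nabla^\perp\phi=2\pi(d\bar\phi-\sum n_D\phi_D)$. Since $\nabla\phi=0$ on the discs,
$$\frac1{2\pi}\int_{\Omega\setminus\bigcup\mathcal D}|\nabla v|^2\ge Q(n).\tag{22}$$

The maximizer $\psi$ for $Q(p)$ satisfies
$$\frac1{2\pi}\int\nabla\psi\cdot\nabla\phi=d\bar\phi-\sum_Dp_D\phi_D\qquad(\phi\in\mathcal H).\tag{23}$$
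Hence $Q(p\mp e_D)=Q(p)\pm2\psi_D+g_D$, where $e_D$ is the coordinate vector and $g_D=\sup_{\mathcal H}\phi_D^2/\|\phi\|^2$.

To bound $g_D$, let $D$ be charged and active, with radius $r_D$. Then $D\cap\Omega$ contains a circle of radius $r_D/4$ centred at a height $t\ge r_D/2$. If $\sigma$ is its uniform probability measure, then $\phi_D=\int\phi\,d\sigma$. The Cauchy–Schwarz inequality gives
$$g_D\le\int G\sigma\,d\sigma=\ln(4/r_D)+S(t)\le128\ln M+C.$$

Regard an active disc as carrying $|n_D|$ *units* of charge, placed at its centre. Starting from $p=n$, discard one unit from $D$ whenever
$$(p_D<0\text{ and }\psi_D\ge0)\qquad\text{or}\qquad(p_D>0\text{ and }\psi_D\le KL),$$
and recompute $\psi$. Each step raises $Q$ by at most $128\ln M+C$. The process terminates; let $p,\psi$ now denote its final state.

Test (23) with $\phi=\min(\psi,0)$. The right side is nonpositive, so $\psi\ge0$. Therefore no negative unit remains.

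Next test with $\phi=\min(\psi,KL)$. Since $\|\phi\|^2\ge\bar\phi^2/L$ and $0\le\bar\phi\le KL$, we obtain for $d>2K$
$$KL\sum_Dp_D\le d\bar\phi-\bar\phi^2/L\le KL(d-K).$$

Finally, also discard those units of $p$ whose height satisfies $d(L-t)\le2KL$. If $d\le2K$, this discards all of them.

Let $a_1,\dots,a_N$ be the retained units, listed with repetition, and let $t_j$ be their heights. Then $N=0$ or $N\le d-K$, and $L-t_j>1/d$. Let $J$ be the total number of discarded units, and let $N_b$ be the number of retained units that do not belong to cores.

### Step 5. A test function

Put $\rho_j=\rho_{a_j}$ if $a_j$ is the centre of a core, and $\rho_j=\rho$ otherwise. Let $\sigma_j$ be the uniform probability measure on $\partial B(a_j,\rho_j)$, folded by $t\mapsto|t|$. It is carried by $\Omega_d$. Define $h$ by (16).

By (3),
$$G(z,z')=-\ln|z-z'|-\ln|z-\bar z'|+g(z,z'),\tag{24}$$
where $g$ is $Cd$-Lipschitz on $\Omega\times\Omega_d$. The sum of the two logarithms is unchanged by folding. The mean of $\ln|z-\cdot|$ on $\partial B(a_j,\rho_j)$ is $\ln\max(|z-a_j|,\rho_j)$. Hence $|\nabla h|\le CM/\rho$ everywhere, and $|\nabla h|\le CM/\zeta$ on every core.

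The intervals $h(D\cap\overline\Omega)$, $D\in\mathcal D$, thus have total length at most
$$CM^3\rho/\zeta+CM^{-49}/\rho\le CM^{-7}.$$
We collapse these intervals (compare [S3]). Let $T(0)=0$, with $T'=0$ on their union and $T'=1$ elsewhere. Then $T\circ h\in\mathcal H$, $\|T\circ h\|\le\|h\|$ and $|T\circ h-h|\le CM^{-7}$. At the units discarded last, $h\le d(L-t)\le2KL$. Therefore
$$Q(p)\ge2d\bar h-2\sum_jh(a_j)-\|h\|^2-CJ-CM^{-6}.$$
The even extension of each $G\sigma_i$ is superharmonic in $|t|<L$. So $h(a_j)\le\int h\,d\sigma_j+2d\rho$, and (17) gives
$$Q(p)\ge\|h\|^2-CJ-CM^{-6}.\tag{25}$$

From (24) we also have
$$\int G\sigma_j\,d\sigma_j=\ln\frac1{\rho_j}+\int S\,d\sigma_j+O\big(d\rho+\min(1,\rho/t_j)\big).$$
Indeed, on the unfolded circle, the double mean of $\ln|z-\bar z'|$ and the mean of $\ln|2t|$ both equal $\ln\max(2t_j,\rho)+O(\min(1,\rho/t_j))$. The error is $O(M^{-10})$ for cores and $O(1)$ otherwise.

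Write $\langle W\rangle=\int W\,d\sigma_1\cdots d\sigma_N$, with $\langle W\rangle=0$ if $N=0$. Combining (17), (22), (25) and the cost of discarding units gives
$$\begin{aligned}\frac1{2\pi}\int_{\Omega\setminus\bigcup\mathcal D}|\nabla v|^2\ge{}&Ld^2-2dLN+\sum_j(t_j-\ln\rho_j)+\langle W\rangle\\&-CN_b-J(128\ln M+C)-CM^{-6}.\end{aligned}\tag{26}$$

### Step 6. Only cores are charged

Use (21) on the retained cores and (20) on the other active discs. Since $\ln(\rho/\varepsilon)=210\ln M$,
$$\begin{aligned}\frac1\pi\sum_{D\in\mathcal D}E(v;D\cap\Omega)\ge{}&\sum_j\Big(\ln\frac{\rho_j}\varepsilon-t_j+\gamma\Big)\\&-N_b(24\ln M+C)+186J\ln M-CM^{-4}.\end{aligned}$$
Adding (26) and using (4),
$$\frac{E(v)-\mathcal E_N}\pi\ge\langle W\rangle-w_N-N_b(24\ln M+C)+J(58\ln M-C)-CM^{-4}.\tag{27}$$

Call a retained unit *crowded* if $t_j<\zeta$ or if another retained unit lies within distance $2\zeta$. Let $N_c$ be the number of crowded units. Proposition 3(iii), applied with $3\zeta$, gives
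$$\langle W\rangle-w_N\ge N_c(29\ln M-C).$$

A retained unit that is neither crowded nor in a core has a discarded unit within distance $\zeta$. Each discarded unit is within $\zeta$ of at most one uncrowded retained unit. Hence $N_b\le N_c+J$. For small $\varepsilon$, (27) now implies
$$E(v)\ge\mathcal E_N+(N_c+J)\ln M-CM^{-4}.$$
On the other hand, $E(v)\le E(u)+CM^{-4}\le\mathcal E_*+CM^{-4}$ by (19) and Lemma 7. We conclude that $J=N_c=N_b=0$ and
$$|E(u)-\mathcal E_*|+(\mathcal E_N-\mathcal E_*)\le CM^{-4}.\tag{28}$$

So there are exactly $N$ cores, and each lower bound that we summed is sharp up to $CM^{-4}$. In particular:

**(A)** $\langle W\rangle\le w_N+CM^{-4}$.

**(B)** The discs other than the cores carry total energy at most $CM^{-4}$ for $v$.

**(C)** Each core satisfies $\pi^{-1}E(v;B(a_j,\rho_j))\le\ln(\rho_j/\varepsilon)-t_j+\gamma+CM^{-4}$.

## 5. Proofs of the main results

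### Proof of Theorem 1

Part (a) is contained in (28).

*Part (b).* Suppose $|u(z)|\le1/2$. The proof of (18) also applies to $|v|=\min(1,|u|/m)$. The corresponding integrand vanishes outside the discs, so (B) gives
$$|u(z)|\le\tfrac12\quad\Longrightarrow\quad z\text{ lies within }2\varepsilon\text{ of a core}.\tag{29}$$
Each core has degree one and so contains a zero. We show that there is only one zero within $2\varepsilon$ of it.

Let $\Pi$ be the potential energy of $v$ in the core. Replacing $\varepsilon$ by $\sqrt2\,\varepsilon$ in the energy of the same map lowers it by $\Pi/2$. It lowers the bound of Lemma 6 by $\frac\pi2\ln2$. Comparing with (C) gives
$$\Pi\le\pi\ln2+o(1).\tag{30}$$

Take any sequence $\varepsilon\to0$ with corresponding degrees, minimizers and zeros. By (29), the zeros are at distance much larger than $\varepsilon$ from $\partial\Omega$. Rescale around a zero at height $t$ by the factor $\varepsilon e^t$. By elliptic estimates, a subsequence converges in $C^1_{\rm loc}$ to an entire locally minimizing solution that vanishes at the origin.

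By (F2), the limit is a standard vortex. It has a single, nondegenerate zero and potential energy $\pi/2$. Thus, for small $\varepsilon$, all zeros of $u$ are nondegenerate, and their mutual distances divided by $\varepsilon$ tend to infinity.

The rescalings of $v$ have the same limits, since $m\to1$. Two zeros within $2\varepsilon$ of one core would therefore give $v$ potential energy at least $\pi-o(1)$ near that core. This contradicts (30) and (B), because $\ln2<1$.

Hence $u$ has exactly $N$ zeros, one in each core, and each has degree $+1$. Together with (28) and additivity of the degree, this proves (b).

*Part (c).* By (A), some configuration $(z_j)$ with $|z_j-a_j|\le2\rho$ satisfies $W\le w_N+CM^{-4}$. By Proposition 3(ii), it lies within $CM^{-2}$ of a regular polygon at height $s_N/N$. The $j$th zero lies within $4\rho$ of $z_j$.

*Part (d).* If $N=0$, then $|u|>1/2$ everywhere by (29). The profile $\eta$ satisfies $0<\eta\le1$ and
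$$-\eta''+d^2\eta=\varepsilon^{-2}e^{-2t}\eta(1-\eta^2).$$
Evaluating at its minimum gives $1-\eta^2\le e^{2L}\varepsilon^2d^2$, so $\eta\ge1/2$.

Write $u=\eta e^{id\theta}w$. Then $|w|\ge1/2$ and $w=1$ at $t=0$, so $w=|w|e^{i\varphi}$ with $\varphi\in H^1(\Omega)$ single-valued. Multiply the equation for $\eta$ by $\eta(|w|^2-1)$ and integrate. This gives the splitting of [LM] (see [AR, Lemma 5.2]). Using $\int\eta^2\partial_\theta\varphi=0$, it reads
$$E(u)-E(\eta e^{id\theta})=\int_\Omega\frac{\eta^2}2|\nabla w|^2+\frac{e^{-2t}\eta^4}{4\varepsilon^2}(1-|w|^2)^2+d\eta^2(|w|^2-1)\partial_\theta\varphi.$$
The last term is bounded in absolute value by
$$\frac{\eta^2}4|\nabla w|^2+4d^2\eta^2(1-|w|^2)^2.$$
Since $d\varepsilon$ is small, minimality forces $\nabla w=0$. Thus $w\equiv1$. ∎

### Proof of Corollary 2

*Part (i).* If $d\le K$, Theorem 1 gives $N=0$. Let $d>K$. Since $G\ge0$, Proposition 3(i) for a single point gives $w_N\ge Nw_1$. By (4),
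$$\mathcal E_N-\mathcal E_0\ge N(\mathcal E_1-\mathcal E_0).$$
By (2),
$$\frac{\mathcal E_1-\mathcal E_0}\pi=|\ln\varepsilon|+1+\gamma-b_L(0)+\ln(d-\tfrac12)-2L(d-\tfrac12)+O(d^{-2}).$$
For $d\le d_c/2$ this is at least $c|\ln\varepsilon|$. For $d\ge d_c/2$, the error is $O(|\ln\varepsilon|^{-2})$, and the main term vanishes at $d_c$ and has derivative at most $-L$ in $d$. Since $M^{-4}\ll|\ln\varepsilon|^{-2}$, both claims follow from Theorem 1(b) and (d).

*Part (ii).* By (2), uniformly for $1\le n\le d-K$,
$$\frac{\mathcal E_n-\mathcal E_{n-1}}\pi=-2L(d-n)+\ln\frac d{\varepsilon n^2}+O(1).$$
Comparing $N$ with $N-1$ gives $2L(d-N)\ge\ln\frac d{\varepsilon N^2}-C$. In particular $N+1\le d-K$. Comparing $N$ with $N+1$ then gives the reverse inequality.

This formula shows that $N$ exceeds any given constant once $d-d_c$ is large enough. By (2), the second differences of $\mathcal E_n$ are at least $\pi L$ for $n\ge n_0(L)$. Hence at most two consecutive such $n$ satisfy $\mathcal E_n\le\mathcal E_*+CM^{-4}$. ∎

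## References

[AR] A. Aftalion, R. Rodiac, *Ginzburg–Landau minimizers with high topological degrees in an annulus*, arXiv:2511.08744.

[BBH] F. Bethuel, H. Brezis, F. Hélein, *Ginzburg–Landau Vortices*, Birkhäuser, 1994.

[BMR] H. Brezis, F. Merle, T. Rivière, *Quantization effects for $-\Delta u=u(1-|u|^2)$ in $\mathbb R^2$*, Arch. Rational Mech. Anal. 126 (1994).

[CK] H. Cohn, A. Kumar, *Universally optimal distribution of points on spheres*, J. Amer. Math. Soc. 20 (2007).

[HM] Y. Han, A. Majumdar, *Using the renormalized energy from Ginzburg–Landau theory to compute solution landscapes in the reduced Landau–de Gennes theory*, arXiv:2610.16083.

[HH] R.-M. Hervé, M. Hervé, *Étude qualitative des solutions réelles d'une équation différentielle liée à l'équation de Ginzburg–Landau*, Ann. Inst. H. Poincaré Anal. Non Linéaire 11 (1994).

[J] R. Jerrard, *Lower bounds for generalized Ginzburg–Landau functionals*, SIAM J. Math. Anal. 30 (1999).

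[JS] R. Jerrard, D. Spirn, *Refined Jacobian estimates and Gross–Pitaevsky vortex dynamics*, Arch. Ration. Mech. Anal. 190 (2008).

[LM] L. Lassoued, P. Mironescu, *Ginzburg–Landau type energy with discontinuous constraint*, J. Anal. Math. 77 (1999).

[Mi] P. Mironescu, *Les minimiseurs locaux pour l'équation de Ginzburg–Landau sont à symétrie radiale*, C. R. Acad. Sci. Paris 323 (1996).

[PS] M. Petrache, S. Serfaty, *Crystallization for Coulomb and Riesz interactions as a consequence of the Cohn–Kumar conjecture*, Proc. Amer. Math. Soc. 148 (2020).

[S1] E. Sandier, *Lower bounds for the energy of unit vector fields and applications*, J. Funct. Anal. 152 (1998).

[S2] E. Sandier, *Locally minimising solutions of $-\Delta u=u(1-|u|^2)$ in $\mathbb R^2$*, Proc. Roy. Soc. Edinburgh Sect. A 128 (1998).

[S3] E. Sandier, *Ginzburg–Landau minimizers from $\mathbb R^{n+1}$ to $\mathbb R^n$ and minimal connections*, Indiana Univ. Math. J. 50 (2001).

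[SS] E. Sandier, S. Serfaty, *Vortices in the Magnetic Ginzburg–Landau Model*, Birkhäuser, 2007.

[SSo] E. Sandier, M. Soret, *$S^1$-valued harmonic maps with high topological degree: asymptotic behavior of the singular set*, Potential Anal. 13 (2000).

[Sh] I. Shafrir, *Remarks on solutions of $-\Delta u=(1-|u|^2)u$ in $\mathbb R^2$*, C. R. Acad. Sci. Paris 318 (1994).
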